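\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\tG}{\widetilde G}
\newcommand{\cO}{\mathcal O_q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\F}{\mathbb F}

\title{A short proof of Terwilliger's factorization theorem for the\\
alternating central extension of the $q$-Onsager algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Terwilliger proved that the generating function for the center of the
alternating central extension of the $q$-Onsager algebra factors as
$\cZ^\vee(t)=\xi\,\tG(S)B(t)\tG(T)$, where $B(t)$ is the generating function
of the Baseilhac--Kolb imaginary root vectors. We prove this in three short
computations, directly from the definitions. The proof uses no commutation
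relations among root vectors, no central elements and no PBW basis. It needs
only the defining relations that involve $\mathcal W_0$ or $\mathcal W_1$, and
it works over any commutative ring in which $q$ and $q^2-q^{-2}$ are invertible.
\end{abstract}

\section{The theorem}

Let $\F$ be a commutative ring, and let $q\in\F$ be such that $q$ and
$q^2-q^{-2}$ are invertible. This includes the setting of \cite{T}, where $\F$
is a field and $q\neq0$ is not a root of unity. Algebras are associative and
unital. Put
\[
p=q+q^{-1},\qquad d=q-q^{-1},\qquad c=pd=q^2-q^{-2},
\]
and write $[x,y]=xy-yx$ and $[x,y]_q=qxy-q^{-1}yx$.

\paragraph{The algebra.}
The alternating central extension $\cO$ of the $q$-Onsager algebra
\cite{BKz,BS,T1} has generators
$\mathcal W_{-n},\mathcal W_{n+1},\mathcal G_{n+1},\widetilde{\mathcal G}_{n+1}$
for $n\ge0$. Put $X=\mathcal W_0$, $Y=\mathcal W_1$,
$\mathcal G_0=\widetilde{\mathcal G}_0=-dp^2$, and
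\[
W^-(u)=\sum_{n\ge0}\mathcal W_{-n}u^n,\quad
W^+(u)=\sum_{n\ge0}\mathcal W_{n+1}u^n,\quad
G(u)=\sum_{n\ge0}\mathcal G_nu^n,\quad
\tG(u)=\sum_{n\ge0}\widetilde{\mathcal G}_nu^n .
\]
With the argument $u$ omitted, the defining relations are
\begin{gather}
[X,W^-]=[Y,W^+]=0, \tag{R0}\label{R0}\\
pu\,[X,W^+]=pu\,[W^-,Y]=\tG-G, \tag{R1}\label{R1}\\
[X,G]_q=[\tG,X]_q=c^2(uW^+-W^-), \tag{R2}\label{R2}\\
[G,Y]_q=[Y,\tG]_q=c^2(uW^--W^+), \tag{R3}\label{R3}
\end{gather}
together with the two-variable relations
\begin{equation}
[P(u),P(v)]=0,\qquad [P(u),Q(v)]+[Q(u),P(v)]=0, \tag{R4}\label{R4}
\end{equation}
where $P(u),Q(u)$ range over $uW^-(u)$, $uW^+(u)$, $G(u)$, $\tG(u)$.
The relations \eqref{R0} are contained in \eqref{R4}. We list them separately
because they are the only part of \eqref{R4} that the proof needs.

\paragraph{The central series.}
Define $S,T\in t\,\F[[t]]$ by
\[
S=\frac{p}{q^{-1}t+qt^{-1}},\qquad T=\frac{p}{qt+q^{-1}t^{-1}} .
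\]
Following \cite{T1,T}, put $\cZ^\vee(t)=p^{-2}\Psi(t)$, where
\begin{equation}\label{Psi}
\begin{split}
\Psi(t)=c^{-2}G(S)\tG(T)+ST\bigl(&\,t^{-1}W^-(S)W^+(T)+t\,W^+(S)W^-(T)\\
&-q^2W^-(S)W^-(T)-q^{-2}W^+(S)W^+(T)\bigr).
\end{split}
\end{equation}

\paragraph{The root vectors.}
Put $H=[X,Y]_q$. In the normalization of \cite{T}, the root vectors
$b_n=B_{n\delta+\alpha_1}$ and $B_{n\delta}$ of Baseilhac and Kolb \cite{BK}
are defined by
\begin{gather}
b_{-1}=X,\qquad b_0=Y,\qquad b_{n+1}=b_{n-1}+\frac{[H,b_n]}{cd}
\quad(n\ge0),\label{real}\\
B_{n\delta}=q^{-2}b_{n-1}X-Xb_{n-1}
+(q^{-2}-1)\sum_{\ell=0}^{n-2}b_\ell\, b_{n-2-\ell}\quad(n\ge1).\label{imag}
\end{gather}
In particular $H=-qB_\delta$. Put
$B(t)=q^{-2}-1+\sum_{n\ge1}B_{n\delta}t^n$.

\begin{theorem}\label{main}
Let $A$ be an $\F$-algebra. Suppose that $X,Y\in A$ and
$W^\pm,G,\tG\in A[[u]]$ satisfy \eqref{R0}--\eqref{R3}, and define
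$\cZ^\vee(t)$ and $B(t)$ as above. Then
\[
\cZ^\vee(t)=\xi\,\tG(S)\,B(t)\,\tG(T),\qquad
\xi=-q(q-q^{-1})(q^2-q^{-2})^{-4}.
\]
In particular, this holds for $A=\cO$.
\end{theorem}

\paragraph{Previous work.}
For $A=\cO$ over a field, with $q$ not a root of unity, this is the principal
result of Terwilliger's paper \cite[Theorem~10.1]{T}. His proof has three parts.
\begin{enumerate}
\item[(a)] From the centrality of $\widetilde{\mathcal G}_1+qB_\delta$ and two
recurrences, quoted from \cite[Lemmas~11.3, 11.5]{T2}, he expresses $W^\pm$
through $\tG$ and the two families of real root vectors \cite[9.1--9.9]{T}.
\item[(b)] From a Drinfeld type relation of Lu and Wang
\cite[Proposition~2.6]{LW} and a second formula for $B_{n\delta}$
\cite[Section~5.2]{BK}, he derives two-variable exchange relations for the root
vector series, and specializes them \cite[5.8, 5.10, 5.11]{T}.
\item[(c)] Using (a) and (b) he expresses $G$ through $\tG$ and root vectors.
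He then substitutes into the five terms of \eqref{Psi} and checks that the
result simplifies \cite[9.10, 9.11, 10.2--10.4]{T}.
\end{enumerate}
This is the simplest earlier proof that I know of. Among later works,
Baseilhac and Gainutdinov \cite{BG} generalize Terwilliger's correspondence
between alternating generators and root vectors to obtain an FRT presentation,
and Zhu \cite{Z} settles the conjectures posed in \cite{T}. In the related
setting of twisted $q$-Yangians, Lu \cite{Lu} obtains the Lu--Wang currents
from the reflection equation by Gauss decomposition.

\paragraph{What is new.}
We show that parts (b) and (c) are unnecessary. Instead of rewriting $\Psi(t)$
in terms of root vectors, we multiply the definition \eqref{imag} on the left
by $\tG(S)$. One use of the Leibniz rule then gives the theorem (Step~3 below).

Steps~1 and~2 replace part (a). The formulas of Step~2, and the idea of proving
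them by checking the recursion \eqref{real}, are Terwilliger's
\cite[Propositions~9.6, 9.7]{T}. The identities of Step~1 are a form of
\cite[Lemmas~9.3, 9.5]{T}. Here all of them are derived from
\eqref{R0}--\eqref{R3}, with a Jacobi identity in place of the central element.

The resulting proof quotes no earlier result. It uses only one family of real
root vectors and never inverts $\tG$. It also gives the extra generality in
Theorem~\ref{main}: the relations \eqref{R4} are dropped apart from \eqref{R0},
and over a field any nonzero $q$ with $q^4\ne1$ is allowed.

\section{The proof}

We work in the ring $A((t))$ of formal Laurent series. An identity in $A[[u]]$
remains true when $S$ or $T$ is substituted for $u$. Put
\[
E=\sum_{n\ge0}b_nt^{n+1},\qquad \Theta=\frac{B(t)}{q^{-2}-1},\qquad
\Lambda(F)=(t^{-1}-t)F-\frac{[H,F]}{cd}\quad\text{for }F\in A((t)).
\]
Since $q^{-2}-1=-q^{-1}d$, the definitions \eqref{real} and \eqref{imag} say
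exactly that
\begin{equation}\label{defs}
\Lambda(E)=tX+Y,\qquad\qquad \Theta=1+E^2+d^{-1}[X,E]_q .
\end{equation}
The linear map $\Lambda$ is injective: if $F$ has lowest term $ft^m$, then
$\Lambda(F)$ has lowest term $ft^{m-1}$.

\subsection*{Step 1. Commutators with $H$}
We claim that
\begin{equation}\label{step1}
[H,\tG]=0,\qquad u[H,W^-]=[\tG,X],\qquad u[H,W^+]=[\tG,Y].
\end{equation}
The identity $[[x,y]_q,z]=[x,[y,z]_q]+[y,[z,x]_q]$ holds in every algebra.
With \eqref{R2}, \eqref{R3} and \eqref{R0} it gives
\[
[H,\tG]=[X,[Y,\tG]_q]+[Y,[\tG,X]_q]=-c^2\bigl([X,W^+]+[Y,W^-]\bigr),
\]
which is zero by \eqref{R1}. Next, using in turn \eqref{R0}, \eqref{R1}, and
\eqref{R2} or \eqref{R3},
\begin{align*}
pu[H,W^-]&=pu[X,[Y,W^-]]_q=[X,G-\tG]_q=[\tG,X]_q-[X,\tG]_q=p[\tG,X],\\
pu[H,W^+]&=pu[[X,W^+],Y]_q=[\tG-G,Y]_q=[\tG,Y]_q-[Y,\tG]_q=p[\tG,Y].
\end{align*}
This proves \eqref{step1}.

\subsection*{Step 2. The real root vectors}
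We claim that
\begin{align}
\tG(S)\,E&=cS\bigl(q^{-1}t\,W^-(S)-q\,W^+(S)\bigr),\label{left}\\
E\,\tG(T)&=cT\bigl(qt\,W^-(T)-q^{-1}W^+(T)\bigr).\label{right}
\end{align}
Let $(r,V)$ be $(q^{-1},S)$ or $(q,T)$. In this step $W^\pm$ and $\tG$ are
evaluated at $V$, so the right-hand side in question is
$F=cV(rtW^--r^{-1}W^+)$. From $p=r+r^{-1}=V(rt+r^{-1}t^{-1})$ we get
\[
(t^{-1}-t)\,Vrt=p(V-t),\qquad (t^{-1}-t)\,Vr^{-1}=p(1-tV).
\]
Hence, by \eqref{R2} and \eqref{R3},
\[
d\,(t^{-1}-t)F=c^2\bigl((V-t)W^-+(tV-1)W^+\bigr)=t[\tG,X]_q+[Y,\tG]_q .
\]
By \eqref{step1} we have $c^{-1}[H,F]=rt[\tG,X]+r^{-1}[Y,\tG]$. Subtracting,
\[
d\,\Lambda(F)=t\bigl([\tG,X]_q-r[\tG,X]\bigr)+[Y,\tG]_q-r^{-1}[Y,\tG]
=\begin{cases}
d\,\tG\cdot(tX+Y)&\text{if }r=q^{-1},\\
d\,(tX+Y)\cdot\tG&\text{if }r=q.
\end{cases}
\]
Now $tX+Y=\Lambda(E)$, and $H$ commutes with $\tG$. So
$\Lambda(F)=\Lambda(\tG E)$ in the first case and $\Lambda(F)=\Lambda(E\tG)$ in
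the second. Since $\Lambda$ is injective, \eqref{left} and \eqref{right} follow.

\subsection*{Step 3. The factorization}
In this step a series written without an argument is evaluated at $S$. By
\eqref{left}, \eqref{R0} and \eqref{R1},
\[
q^{-1}[X,\tG E]=-cS[X,W^+]=d\,(G-\tG).
\]
So the Leibniz rule and \eqref{R2} give
\[
\tG\,[X,E]_q=[\tG,X]_q\,E+q^{-1}[X,\tG E]=c^2(SW^+-W^-)E+d\,(G-\tG).
\]
Multiply the formula for $\Theta$ in \eqref{defs} on the left by $\tG$, and
insert this. The terms $\pm\tG$ cancel, leaving
\begin{equation}\label{key}
\begin{split}
\tG\,\Theta&=G+\bigl(\tG E+cp\,(SW^+-W^-)\bigr)E\\
&=G+cS\bigl(q^{-1}W^+-qt^{-1}W^-\bigr)E .
\end{split}
\end{equation}
The second line uses \eqref{left}, together with $p-q=q^{-1}$ and
$q^{-1}tS-p=-qt^{-1}S$. Finally, multiply \eqref{key} on the right by $\tG(T)$
and use \eqref{right}:
\begin{multline*}
\tG(S)\,\Theta\,\tG(T)=G(S)\tG(T)\\
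+c^2ST\bigl(q^{-1}W^+(S)-qt^{-1}W^-(S)\bigr)\bigl(qt\,W^-(T)-q^{-1}W^+(T)\bigr).
\end{multline*}
The product of the two brackets is the four-term bracket in \eqref{Psi}. So the
right-hand side is $c^2\Psi(t)=c^2p^2\cZ^\vee(t)$. Since
$\Theta=-qd^{-1}B(t)$ and $-qd^{-1}c^{-2}p^{-2}=-qdc^{-4}=\xi$,
Theorem~\ref{main} is proved. \qed

\begin{remark}
In $\cO$ the series $\tG$ is invertible, and \eqref{left} and \eqref{key}
exhibit $\tG(S)\Theta$ as a Schur complement in a $2\times2$ matrix with
diagonal entries $\tG(S)$, $G(S)$. The theorem thus has the shape familiar from
Gauss decompositions \cite{DF,Lu}, where a quantum determinant is a product of
two pivots.
\end{remark}

\begin{remark}
The hypotheses of Theorem~\ref{main} are strictly weaker than the relations of
$\cO$. Tensor $\cO$ with the free algebra on $x_1,x_2,\dots$, and multiply each
of the four series by $1+\sum_{n\ge1}x_nu^n$. Then \eqref{R0}--\eqref{R3} still
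hold. But the coefficients of $u$ and $u^2$ in the new $\tG$ have commutator
$d^2p^4[x_1,x_2]\ne0$, so \eqref{R4} fails.
\end{remark}

\section{The six companion results}

Besides the factorization, \cite{T} lists six main results. For completeness we
deduce them here, largely as in \cite{T}, to show that they do not need the
Lu--Wang relations either. Nothing in this section is used in the proof of
Theorem~\ref{main}. From now on $\F$ is a field, $q$ is not a root of unity,
and $A=\cO$.

\paragraph{The series $W^\pm$ in terms of root vectors
(\cite[Theorems 9.8, 9.9]{T}).}
By inspection of \eqref{R0}--\eqref{R4}, there is an antiautomorphism $\tau$ of
$\cO$ that swaps $W^-$ with $W^+$ and fixes $G$ and $\tG$. It fixes $H$, and it
turns \eqref{real} into the recursion that defines the root vectors
$B_{n\delta+\alpha_0}$. Thus $B_{n\delta+\alpha_0}=\tau(b_n)$. Put
\[
B^+(t)=\sum_{n\ge0}b_nt^n,\qquad B^-(t)=\sum_{n\ge0}\tau(b_n)t^n,\qquad
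U=\frac{p}{t+t^{-1}} .
\]
Replace $t$ by $q^{-1}t$ in \eqref{right}, and by $qt$ in the $\tau$-image of
\eqref{left}. This gives
\begin{align*}
B^+(q^{-1}t)\,\tG(U)&=cU\bigl(qW^-(U)-t^{-1}W^+(U)\bigr),\\
B^-(qt)\,\tG(U)&=cU\bigl(q^{-1}W^+(U)-t^{-1}W^-(U)\bigr).
\end{align*}
Solving for $W^\pm(U)$, and then applying $\tau$, we obtain the four formulas
\begin{align*}
c(t-t^{-1})\,UW^-(U)&=\bigl(q^{-1}tB^+(q^{-1}t)+B^-(qt)\bigr)\tG(U)\\
&=\tG(U)\bigl(qtB^+(qt)+B^-(q^{-1}t)\bigr),\\
c(t-t^{-1})\,UW^+(U)&=\bigl(B^+(q^{-1}t)+qtB^-(qt)\bigr)\tG(U)\\
&=\tG(U)\bigl(B^+(qt)+q^{-1}tB^-(q^{-1}t)\bigr).
\end{align*}

The other four results concern the following earlier structure theorem, which
we quote just as \cite{T} does. Write $\cZ^\vee(t)=\sum_{n\ge0}\cZ^\vee_nt^n$,
and note that $\cZ^\vee_0=1$ by \eqref{Psi}.

\begin{quote}
\cite[Theorems 9.14, 10.3]{T1}.
\emph{The subalgebra of $\cO$ generated by $X,Y$ is the $q$-Onsager algebra
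$O_q$. There is an algebra isomorphism
$\phi:O_q\otimes\F[z_1,z_2,\dots]\to\cO$ with $w\otimes1\mapsto w$ for
$w\in O_q$ and $1\otimes z_n\mapsto\cZ^\vee_n$ for $n\ge1$.}
\end{quote}

\paragraph{The alternating generators of $O_q$
(\cite[Theorems 11.6, 12.4]{T}).}
Composing $\phi^{-1}$ with $z_n\mapsto0$ gives a homomorphism
$\gamma:\cO\to O_q$ that fixes $O_q$ and sends $\cZ^\vee(t)$ to $1$. The
$\gamma$-images of $W^\pm,G,\tG$ are series over $O_q$ that satisfy
\eqref{R0}--\eqref{R4}. The series $g=\gamma(\tG)$ is invertible and has
commuting coefficients. Theorem~\ref{main} gives $\xi\,g(S)B(t)g(T)=1$, and
therefore
\[
B(t)\,g(T)\,g(S)=\xi^{-1}=-q^{-1}d^3p^4 .
\]
This is \cite[Eq.~(41)]{T3}, the identity by which \cite{T} establishes
\cite[Conjecture~6.2]{T3}.

\paragraph{The second tensor factorization
(\cite[Theorems 13.5, 13.14]{T}).}
Put $Z(u)=1+\sum_{n\ge1}z_nu^n$. There is a homomorphism
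$\varphi:\cO\to O_q\otimes\F[z_1,z_2,\dots]$ with
\[
\varphi(P(u))=\gamma(P(u))\otimes Z(u)\qquad\text{for }P=W^-,\,W^+,\,G,\,\tG .
\]
Indeed $Z(0)=1$, and inserting the factors $Z$ just multiplies
\eqref{R0}--\eqref{R3} by $Z(u)$ and \eqref{R4} by $Z(u)Z(v)$. Each term of
\eqref{Psi} has one factor evaluated at $S$ and one at $T$, so
\begin{equation}\label{phiZ}
\varphi(\cZ^\vee(t))=\gamma(\cZ^\vee(t))\otimes Z(S)Z(T)=1\otimes Z(S)Z(T).
\end{equation}
For $n\ge1$, the coefficient of $t^n$ in $Z(S)Z(T)$ is $p^n(q^n+q^{-n})z_n$
plus a polynomial in $z_1,\dots,z_{n-1}$, and $p^n(q^n+q^{-n})\neq0$. Hence
$\varphi\circ\phi$ is the tensor product of the identity of $O_q$ with a
triangular automorphism of $\F[z_1,z_2,\dots]$. So $\varphi$ is an isomorphism.
With $\cZ(u)=\varphi^{-1}(1\otimes Z(u))$, equation \eqref{phiZ} becomes
$\cZ^\vee(t)=\cZ(S)\cZ(T)$.

\end{document}
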